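\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Ed}{\mathbb{E}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pcond}{\overline{\mathbb{P}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Bmu}{\mathcal{B}_{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}

\title[Asymptotic shape on the infinite cluster]{Asymptotic shape for first-passage percolation on the infinite cluster: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic shape theorem of Garet and Marchand for stationary ergodic first-passage percolation on the infinite cluster of supercritical Bernoulli percolation. The proof uses no a priori linear bound on the chemical distance. We estimate only the travel time between the points of the cluster closest to two neighbouring sites, and a deterministic inequality of Morrey type extends this estimate to all scales. A moment of order larger than the dimension is enough. The shape theorem for the chemical distance is a special case.
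\end{abstract}

\maketitle

In the first-passage model of Hammersley and Welsh~\cite{HW}, the edges of $\Zd$ carry random crossing times, and one studies the set $B_t$ of sites that can be reached from the origin by time $t$. The convergence of $B_t/t$ to a deterministic shape is due to Cox and Durrett~\cite{CD} for independent times, and to Boivin~\cite{Boi} for stationary ergodic ones.

Garet and Marchand~\cite{GM04} proved the corresponding theorem when only the edges of a supercritical Bernoulli percolation may be used. Their proof starts from the estimate of Antal and Pisztora~\cite{AP}, obtained by coarse graining, which says that the chemical distance is at most linear with high probability. It then works with the dynamical systems induced on the infinite cluster. The induced systems can be avoided by moving each site to the closest point of the cluster, as in~\cite{GM10}. Regularizations of this kind are used by Mourrat~\cite{Mou} and by Cerf and Th\'eret~\cite{CT} for independent times, and by Drewitz, R\'ath and Sapozhnikov~\cite{DRS} for correlated percolation. All these works need a linear bound coming from a renormalization.

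For stationary times, the shortest route we can assemble from the literature is to regularize, to get moments from~\cite{AP}, and to apply the shape theorem of Bj\"orklund~\cite{Bjo} for random semimetrics. The latter rests in turn on the maximal inequality of Boivin and Derriennic~\cite{BD}, proved with a carefully built family of paths.

Our purpose is to dispense with both~\cite{AP} and this maximal inequality. To join the points of the cluster closest to two neighbouring sites, we take any open path in a box where they are connected, and we pay for \emph{all} the edges of the box. This crude bound already has a moment of order $q>d$. A deterministic lemma, proved by averaging over the translates of a single path, turns such a moment into a H\"older estimate for the rescaled travel times. That estimate gives at once the linear growth, the fact that the directional limits are constant, and the uniformity in the direction. We recover the theorem of~\cite{GM04}, and its condition $\alpha>d^2+2d-1$ becomes $\alpha>d$. We do not recover the exponential bound of~\cite{AP} or the borderline integrability condition of~\cite{Bjo}; neither is needed.

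The individual ideas have precedents. The regularization is that of~\cite{GM10}. The connection estimates of Lemma~\ref{local} are classical, and we follow~\cite[Section~7.4]{Gri}. Lemma~\ref{morrey} is a lattice version of Morrey's inequality, proved by the absorption device familiar in analysis. Morrey's inequality is combined with the subadditive ergodic theorem by Armstrong and Souganidis~\cite{AS}, in the homogenization of Hamilton--Jacobi equations. The contribution of this note is the resulting proof, which has no coarse graining beyond the slab theorem of Grimmett and Marstrand~\cite{GrM}, itself an ingredient of~\cite{AP}.

Section~1 fixes the notations and states the textbook results that we use. Section~2 contains the estimates on travel times. The directional constants are built in Section~3, and the shape theorem is stated and proved in Section~4.

\section{Notations, assumptions and classical results}

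\subsection*{The environment}
Let $d\ge2$, and let $\Ed$ be the set of nearest-neighbour edges of $\Zd$. We write $x\sim y$ for neighbours, $(e_1,\dots,e_d)$ for the canonical basis, and $\|\cdot\|$ for the supremum norm. For real $r\ge0$, put
$$\Lambda_r=\{x\in\Zd;\ \|x\|\le r\},\qquad\text{so that}\qquad |\Lambda_r|=(2\lfloor r\rfloor+1)^d\ge r^d.$$
The set of edges with both ends in $\Lambda_r$ is denoted by $\mathcal{E}_r$.

Fix $p\in(p_c(d),1]$. Under $\P_p$, the edges are independently open with probability $p$, and $\omega\in\{0,1\}^{\Ed}$ records their states. The almost surely unique infinite open cluster is $C_\infty$. Two sites are \emph{connected in} a set $V$ if they are joined by an open path with all its vertices in $V$.

\subsection*{The passage times}
The passage times $\eta\in\R_+^{\Ed}$ have a law $S$ which is invariant and ergodic under the group of translations of $\Zd$. (In~\cite{GM04}, each nonzero translation is assumed to be ergodic, which is stronger.) We set
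$$\P=\P_p\otimes S\qquad\text{and}\qquad\Pcond=\P(\,\cdot\mid 0\in C_\infty),$$
and $\E$ is the expectation under $\P$. The translation $\theta_u$ maps $(\omega,\eta)$ to $(\omega_{u+e},\eta_{u+e})_{e\in\Ed}$. As $\P_p$ is mixing, $\P$ is ergodic under the group $(\theta_u)_{u\in\Zd}$.

The hypothesis of~\cite{GM04} is the existence of $A,B>0$ such that, for every finite nonempty $F\subset\Ed$,
\begin{equation}\tag{$H_\alpha$}
S\Big(\sum_{e\in F}\eta_e\ge B|F|\Big)\le\frac{A}{|F|^\alpha}.
\end{equation}
We shall only use the moment condition
\begin{equation}\tag{$M_q$}
m_q=\sup_{e\in\Ed}\E\,\eta_e^q<+\infty.
\end{equation}

\begin{lemma}\label{HM}
If $0<q<\alpha$, then $(H_\alpha)$ implies $(M_q)$.
\end{lemma}

\begin{proof}
Apply $(H_\alpha)$ to a set of $n$ edges containing $e$. This gives $S(\eta_e\ge Bn)\le An^{-\alpha}$ for every $n\ge1$.
\end{proof}

From now on, \emph{we assume that $(M_q)$ holds for some finite $q>d$}, and we put
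$$\beta=1-d/q\in(0,1).$$

\subsection*{The travel times}
The travel time $\tau(x,y)$ is the infimum of $\sum_{e\in\gamma}\eta_e$ over the open paths $\gamma$ from $x$ to $y$, with $\inf\varnothing=+\infty$. When $\eta\equiv1$, it is the chemical distance. The wet set is
$$B_t=\{x\in\Zd;\ \tau(0,x)\le t\}.$$

\begin{defi}
For $x\in\Zd$, let $x^*$ be the point of $C_\infty$ closest to $x$ for $\|\cdot\|$, ties being broken by the lexicographic order. We set
$$\tau^*(x,y)=\tau(x^*,y^*)\qquad\text{and}\qquad w(x)=\max_{y\sim x}\tau^*(x,y).$$
\end{defi}

Almost surely, $\tau^*$ is a finite pseudometric on $\Zd$ which agrees with $\tau$ on $C_\infty$. It is stationary: $\tau^*(x,y)\circ\theta_u=\tau^*(x+u,y+u)$.

\subsection*{Classical results}
Besides the Harris inequality and planar duality, we use the following four facts.

\begin{itemize}
\item[(A)] \emph{Slabs} (\cite{GrM}, in the form of \cite[Lemma~7.78]{Gri}). Let $d\ge3$ and $p>p_c(d)$. There are an integer $L\ge1$ and $\delta>0$ such that, for every $n\ge1$, any two given sites of $T_n=[-n,n]^{d-1}\times[0,L]$ are connected in $T_n$ with probability at least $\delta$.

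\item[(B)] \emph{The plane} (\cite{Kes}; see \cite[Theorems~5.4 and~11.11]{Gri}). We have $p_c(2)=1/2$. For bond percolation on $\Z^2$ with parameter smaller than $1/2$, the probability that a given site is connected to distance $n$ decays exponentially in $n$.

\item[(C)] \emph{Wiener's ergodic theorem} \cite{Wie}. If $f$ is integrable, then $|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}f\circ\theta_x$ has almost surely a finite limit.

\item[(D)] \emph{Kingman's theorem} \cite{Kin}. If $\theta$ preserves $\P$, and if the nonnegative integrable variables $f_n$ satisfy $f_{n+k}\le f_n+f_k\circ\theta^n$, then $f_n/n$ converges almost surely and in $L^1$.
\end{itemize}

\section{Estimates on the travel times}

We begin with the only lemma in which percolation theory is used. It says nothing about the lengths of paths.

\begin{lemma}\label{local}
There are $a,b>0$ such that, for every $n\ge1$,
\begin{align}
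\P_p(\Lambda_n\cap C_\infty=\varnothing)&\le ae^{-bn},\label{hole}\\
\P_p(\text{two sites of $\Lambda_n\cap C_\infty$ are not connected in $\Lambda_{2n}$})&\le ae^{-bn}.\label{link}
\end{align}
\end{lemma}

\begin{proof}
\underline{The case $d\ge3$.} Take $L,\delta$ from (A), and put $\ell=L+1$. Letting the second site in (A) go to infinity, we see that $0$ lies in an infinite cluster of the slab $\Z^{d-1}\times[0,L]$ with probability at least $\delta$. The translates of this slab by the vectors $k\ell e_d\in\Lambda_n$, $0\le k\le n/\ell$, are disjoint. Hence the probability in~\eqref{hole} is at most $(1-\delta)^{n/\ell}$.

The shell $\Lambda_{m+\ell}\setminus\Lambda_m$ is the union of its $2d$ faces $\{z\in\Lambda_{m+\ell};\ \pm z_i>m\}$. Each face is a copy of $T_{m+\ell}$, and any two faces are both met by a third one. By (A) and the Harris inequality, two given sites of the shell are connected in it with probability at least $\delta^3$.

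Fix $x,y\in\Lambda_n$. For $m\ge n$, let $A_m$ be the event that $x$ and $y$ are each connected in $\Lambda_m$ to a site of norm $m$, but are not connected to each other in $\Lambda_m$. These events decrease with $m$, and $A_m$ depends only on the edges of $\mathcal{E}_m$. Condition on a state of these edges for which $A_m$ occurs, and choose two edges leaving $\Lambda_m$, one from the cluster of $x$ in $\Lambda_m$ and one from that of $y$. With conditional probability at least $p^2\delta^3$, both are open and their outer ends are connected in the shell, in which case $A_{m+\ell}$ fails. Therefore
$$\P_p(A_{2n})\le(1-p^2\delta^3)^{\lfloor n/\ell\rfloor}.$$
If $x,y\in C_\infty$ are not connected in $\Lambda_{2n}$, then $A_{2n}$ occurs. Summing over $x$ and $y$ gives~\eqref{link}.

\medskip\noindent
\underline{The case $d=2$.} Call a dual edge open when it crosses a closed edge. The dual percolation has parameter $1-p<1/2$, so (B) applies to it.

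If $\Lambda_n\cap C_\infty=\varnothing$, an open dual circuit surrounds $\Lambda_n$. For some $k\ge n$, this circuit joins $(k+\frac12,\frac12)$ to a dual site with negative abscissa. Summing over $k$ gives~\eqref{hole}.

If an open circuit of $\Lambda_{2n}\setminus\Lambda_n$ surrounds $\Lambda_n$, every site of $\Lambda_n\cap C_\infty$ is connected to it in $\Lambda_{2n}$. If there is no such circuit, an open dual path joins one of the $8n+4$ dual sites of norm $n+\frac12$ to a dual site of norm $2n+\frac12$. This gives~\eqref{link}.
\end{proof}

\begin{lemma}\label{moment}
We have $\E\,w(0)^q<+\infty$. Moreover, almost surely, $\|x^*-x\|=o(\|x\|)$ as $\|x\|\to\infty$.
\end{lemma}

\begin{proof}
Let $R$ be the smallest integer $r\ge1$ such that the points $x^*$, $x\in\Lambda_1$, all lie in $\Lambda_r$ and are connected in $\Lambda_r$. If $\Lambda_{n-2}$ meets $C_\infty$, these points lie in $\Lambda_n$. So, by Lemma~\ref{local},
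$$\P(R>2n)\le ae^{-b(n-2)}+ae^{-bn}\qquad(n\ge3).$$
Now $w(0)\le\sum_{e\in\mathcal{E}_R}\eta_e$, and $R$ is a function of $\omega$, hence independent of $\eta$. Minkowski's inequality, applied for fixed $\omega$, gives
$$\E\,w(0)^q\le m_q\,\E\,|\mathcal{E}_R|^q\le m_q\,d^q\,\E\,(2R+1)^{dq}<+\infty.$$
Finally, $\|x^*-x\|$ has the law of $\|0^*\|\le R$. Thus $\sum_x\P(\|x^*-x\|>\|x\|^{1/2})$ is finite, and the Borel--Cantelli lemma gives the second claim.
\end{proof}

The next lemma is deterministic, and it is the key step of the proof.

\begin{lemma}\label{morrey}
Let $\rho$ be a pseudometric on $\Zd$, and let $v:\Zd\to\R_+$ satisfy $\rho(x,y)\le v(x)$ whenever $x\sim y$. Suppose that
$$\sum_{x\in\Lambda_n}v(x)^q\le M^qn^d\qquad\text{for every integer }n\ge1.$$
Then, with $C=4d\cdot8^{1/\beta}$,
$$\rho(x,y)\le CM\,n^{1-\beta}\|x-y\|^\beta\qquad\text{for every integer $n\ge1$ and all }x,y\in\Lambda_n.$$
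\end{lemma}

\begin{proof}
The pseudometrics $\min(\rho,N)$, $N\ge1$, satisfy the same hypothesis, so we may assume that $\rho$ is bounded. Then there is a smallest finite $H\ge0$ such that $\rho(x,y)\le Hn^{1-\beta}\|x-y\|^\beta$ for all $n\ge1$ and $x,y\in\Lambda_n$. Put $\eps=8^{-1/\beta}<1/8$.

Let $x\ne y$ in $\Lambda_n$ and $r=\|x-y\|\le2n$. Choose a lattice path $x=x_0,\dots,x_k=y$ in $\Lambda_n$ with $k\le dr$. For $z\in\Lambda_{\eps r}$, the path translated by $z$ lies in $\Lambda_{2n}$. Going from $x$ to $x+z$, along the translated path, and from $y+z$ to $y$, we get
$$\rho(x,y)\le2H(2n)^{1-\beta}(\eps r)^\beta+\sum_{i<k}v(x_i+z).$$
As $\eps^\beta=1/8$, the first term is at most $\frac H2n^{1-\beta}r^\beta$. We now average over $z$. For each $i$, Jensen's inequality gives
$$\frac1{|\Lambda_{\eps r}|}\sum_{z\in\Lambda_{\eps r}}v(x_i+z)\le\left(\frac{M^q(2n)^d}{(\eps r)^d}\right)^{1/q}\le\frac{2M}{\eps}\Big(\frac nr\Big)^{1-\beta}.$$
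Since $k\le dr$, it follows that
$$\rho(x,y)\le\Big(\frac H2+\frac{2dM}{\eps}\Big)n^{1-\beta}r^\beta.$$
By the minimality of $H$, we have $H\le H/2+2dM/\eps$, that is, $H\le CM$.
\end{proof}

\begin{coro}\label{holder}
Almost surely, there is $K<+\infty$ such that
$$\tau^*(x,y)\le Kn^{1-\beta}\|x-y\|^\beta\qquad\text{for every integer $n\ge1$ and all }x,y\in\Lambda_n.$$
\end{coro}

\begin{proof}
By Lemma~\ref{moment} and (C), $\sup_{n\ge1}n^{-d}\sum_{x\in\Lambda_n}w(x)^q$ is almost surely finite. Apply Lemma~\ref{morrey} with $\rho=\tau^*$ and $v=w$.
\end{proof}

\noindent\textbf{Remark.} Taking $y=0$ and $n=\|x\|$ gives $\tau^*(0,x)\le K\|x\|$. Linear growth is thus a consequence of the argument.

\section{Existence of the directional constants}

\begin{theorem}\label{direction}
There is a deterministic seminorm $\mu$ on $\Rd$ such that, for every $u\in\Zd$,
$$\lim_{n\to+\infty}\frac{\tau^*(0,nu)}n=\mu(u)\qquad\P\text{-a.s. and in }L^1(\P).$$
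\end{theorem}

\begin{proof}\leavevmode

\step{1} The variables $f_n=\tau^*(0,nu)$ are bounded by finite sums of translates of $w(0)$, so they are integrable. They satisfy $f_{n+k}\le f_n+f_k\circ\theta_u^n$. By (D), $f_n/n$ converges almost surely and in $L^1$. For fixed $z\in\Zd$, Corollary~\ref{holder} gives
$$|f_n\circ\theta_z-f_n|\le\tau^*(0,z)+\tau^*(nu,nu+z)=O(n^{1-\beta})\qquad\text{a.s.}$$
The limit is therefore invariant under all translations. By ergodicity, it is a constant $\mu(u)$.

\step{2} By stationarity and the triangle inequality, $g(u)=\E\,\tau^*(0,u)$ is even and subadditive on $\Zd$. So is $\mu(u)=\lim g(nu)/n$, which also satisfies $\mu(ku)=|k|\mu(u)$ for $k\in\Z$. Consequently
\begin{equation}\label{lip}
|\mu(u)-\mu(u')|\le\mu(u-u')\le c\|u-u'\|,\qquad\text{with }c=\mu(e_1)+\dots+\mu(e_d).
\end{equation}
Thus $\mu$ extends to $\mathbb{Q}^d$ by homogeneity, and then by continuity to a seminorm on $\Rd$.
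\end{proof}

\noindent\textbf{Remark.} Let $u\in\Zd\setminus\{0\}$. By Poincar\'e recurrence, $\Pcond$-almost surely there are infinitely many $n\ge1$ with $nu\in C_\infty$, and for these $n$ we have $\tau(0,nu)=\tau^*(0,nu)$. Hence
\begin{equation}\label{ident}
\mu(u)=\lim_{\substack{n\to+\infty\\ nu\in C_\infty}}\frac{\tau(0,nu)}n\qquad\Pcond\text{-a.s.}
\end{equation}
So our $\mu$ is the function defined in~\cite{GM04}.

\section{The shape theorem}

\begin{defi}
When $\mu$ is a norm, we set $\Bmu=\{x\in\Rd;\ \mu(x)\le1\}$. For nonempty compact sets $U,V\subset\Rd$, the associated Hausdorff distance is
$$\mathcal{D}(U,V)=\inf\{r\ge0;\ U\subset V+r\Bmu\text{ and }V\subset U+r\Bmu\}.$$
\end{defi}

\begin{theorem}[asymptotic shape]\label{shape}
Let $d\ge2$ and $p>p_c(d)$. Assume $(M_q)$ for some $q>d$; this is the case if $(H_\alpha)$ holds for some $\alpha>d$. If $\mu$ is a norm, then
$$\lim_{t\to+\infty}\mathcal{D}\Big(\frac{B_t}t,\Bmu\Big)=0\qquad\Pcond\text{-a.s.}$$
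\end{theorem}

\noindent\textbf{Remark.} In view of Lemma~\ref{HM} and~\eqref{ident}, this contains the main theorem of~\cite{GM04}, which assumes $(H_\alpha)$ for some $\alpha>d^2+2d-1$.

\begin{coro}
For the chemical distance and every $p>p_c(d)$, the set $B_t/t$ converges $\Pcond$-almost surely, in the Hausdorff sense, to a deterministic compact convex set with nonempty interior. This set is invariant under permutations and sign changes of the coordinates.
\end{coro}

\begin{proof}
Here $\tau(x,y)\ge\|x-y\|_1$. By~\eqref{ident}, $\mu\ge\|\cdot\|_1$, so $\mu$ is a norm and Theorem~\ref{shape} applies. Formula~\eqref{ident} also shows that $\mu$ has the symmetries of the lattice.
\end{proof}

One more lemma is needed for Theorem~\ref{shape}. It does not require $\mu$ to be a norm.

\begin{lemma}\label{uniform}
$\P$-almost surely, $\tau^*(0,x)=\mu(x)+o(\|x\|)$ as $\|x\|\to\infty$ in $\Zd$.
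\end{lemma}

\begin{proof}
We work on the almost sure event where Corollary~\ref{holder} holds and the convergence of Theorem~\ref{direction} holds for all $u\in\Zd$. Fix an integer $k\ge1$. Given $x\ne0$, put $n=\|x\|$ and $m=\lceil n/k\rceil\le n$. Let $u$ be obtained by rounding each coordinate of $x/m$ towards zero. Then
$$u\in\Lambda_k,\qquad mu\in\Lambda_n,\qquad\|x-mu\|\le m-1\le n/k.$$
By Corollary~\ref{holder} and~\eqref{lip},
\begin{align*}
\frac{|\tau^*(0,x)-\mu(x)|}n&\le\frac{\tau^*(x,mu)+|\tau^*(0,mu)-m\mu(u)|+\mu(mu-x)}n\\
&\le\frac K{k^\beta}+\max_{u'\in\Lambda_k}\Big|\frac{\tau^*(0,mu')}m-\mu(u')\Big|+\frac ck.
\end{align*}
When $n\to\infty$, we have $m\to\infty$, and the maximum tends to $0$ because $\Lambda_k$ is finite. It remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
For $x\in\Rd$, write $x^*=\lfloor x\rfloor^*$, the integer part being taken in each coordinate. Fix a configuration in which $0\in C_\infty$ and the almost sure conclusions of Lemmas~\ref{moment} and~\ref{uniform} hold. Then $\tau(0,x^*)=\tau^*(0,\lfloor x\rfloor)$. Let $\eps\in(0,1/2)$. Since $\mu$ is equivalent to $\|\cdot\|$, these two lemmas provide $N<+\infty$ such that, for all $x\in\Rd$,
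\begin{equation}\label{final}
|\tau(0,x^*)-\mu(x)|\le\eps\mu(x)+N\qquad\text{and}\qquad\mu(x^*-x)\le\eps\mu(x)+N.
\end{equation}

\step{1} If $x\in B_t$, then $x\in C_\infty$ and $x^*=x$, so $(1-\eps)\mu(x)\le t+N$ by~\eqref{final}. Hence $B_t$, which contains $0$, is finite, and
$$\frac{B_t}t\subset\frac{1+N/t}{1-\eps}\,\Bmu\subset\Bmu+2\Big(\eps+\frac Nt\Big)\Bmu.$$

\step{2} Let $t>N/\eps^2$ and $y\in\Bmu$, and put $x=(1-\eps)ty$. By~\eqref{final},
$$\tau(0,x^*)\le(1-\eps^2)t+N\le t\qquad\text{and}\qquad\mu\Big(\frac{x^*}t-y\Big)\le\frac{\mu(x^*-x)}t+\eps\le2\eps+\frac Nt.$$
Thus $x^*\in B_t$, and
$$\Bmu\subset\frac{B_t}t+\Big(2\eps+\frac Nt\Big)\Bmu.$$

The two steps give $\limsup_{t\to+\infty}\mathcal{D}(B_t/t,\Bmu)\le2\eps$, and $\eps$ is arbitrary.
\end{proof}

\end{document}
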